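\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lx}{\lessapprox}
\newcommand{\gx}{\gtrapprox}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\sump}{\sideset{}{'}\sum}

\title{Larger lower bounds for exponential sums over primes}
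\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bazin showed that the sums $\sum_{n<m\le n+y}\Lambda(m)\e(\alpha m)$, $n\le x$, have mean square $\gg y\log x$ when $y\le x^{1/3-\eps}$. We extend this to $y\le x^{3/7-\eps}$ unless $\alpha$ is very close to a rational with small denominator. We deduce that
$$\sum_{p\le x}\e(\alpha p)=\Omega\big(x^{3/14-\eps}\big)$$
for every real $\alpha$, where the previous exponent was $1/6$. We also reach the whole range $y\le x^{1-\eps}$ for $\alpha\in[0,1]$ outside a set of measure $(\log x)^{-1+o(1)}$. All results are unconditional.
\end{abstract}

\section{Introduction}
\subsection{Main results}

How small can the sums
$$\psi(x;\alpha):=\sum_{n\le x}\Lambda(n)\e(\alpha n),\qquad \pi(x;\alpha):=\sum_{p\le x}\e(\alpha p)$$
remain as $x$ grows? Here $\e(\beta):=\e^{2\ii\pi\beta}$. Answering a question of Aymone and Ramar\'e, Bazin \cite{bazin} proved that they are unbounded for every $\alpha$. The proof goes through the mean square
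$$V(x,y;\alpha):=\frac1x\sum_{-y<n\le x}\Bigg|\sum_{\substack{n<m\le n+y\\ 1\le m\le x}}\Lambda(m)\e(\alpha m)\Bigg|^2,$$
in which we may and do take $y$ to be a positive integer.

\begin{theorem}[{Bazin \cite[Theorem 2 and Corollary 3]{bazin}}]\label{old}
Uniformly for $\alpha\in\R$ and $y\le x^{1/3-\eps}$, one has $V(x,y;\alpha)\gg_\eps y\log x$. Consequently $\sup_{n\le x}|\psi(n;\alpha)|$ and $\sup_{n\le x}|\pi(n;\alpha)|$ are $\gg_\eps x^{1/6-\eps}$.
\end{theorem}

Under the Generalized Riemann Hypothesis (GRH), the same paper reaches $y\le x^{5/9-\eps}$ when $\alpha$ has a good rational approximation with denominator of order $y^{1/2}$. We know of no unconditional result beyond $x^{1/3}$ for a given $\alpha$ such as $\sqrt2$. For comparison, Vaughan \cite{vaughan} proved that $|\psi(x;\alpha)|$ has mean value $\gg x^{1/2}$ over $\alpha$, while the upper bound of Maynard, Pandey and Radziwi\l\l{} \cite{mpr} for such a given $\alpha$ is $x^{19/24+\eps}$.

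We enlarge the range of Theorem \ref{old} in two ways. Theorem \ref{main} reaches $x^{3/7-\eps}$ under an explicit condition on $\alpha$, and Theorem \ref{typical} reaches $x^{1-\eps}$ for most $\alpha$.

\subsection{The case of a given frequency}

We measure how close $\alpha$ is to a rational with small denominator by
$$B(y,\alpha):=\min_{s\in\Z,\ s\ge1}\max\{s,\ y\|s\alpha\|\},$$
where $\|\cdot\|$ is the distance to the nearest integer. This is the quantity called $R(y,\alpha)$ in \cite{bazin}. It lies between $1$ and $y^{1/2}$, and is usually of order $y^{1/2}$.

\begin{theorem}\label{main}
Let $\eps>0$ and let $x$ be large in terms of $\eps$. If $y\le x^{3/7-\eps}$ and
\begin{equation}\label{dioph}
B(y,\alpha)\ge x^{\eps}\min\left\{\frac{y^3}{x},\ \frac{y}{x^{2/7}}\right\},
\end{equation}
then $V(x,y;\alpha)\gg y\log x$, with an implied constant depending only on $\eps$.
\end{theorem}

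For $y\le x^{1/3-\eps}$ every $\alpha$ satisfies (\ref{dioph}), so Theorem \ref{main} contains Theorem \ref{old}. At $y=x^{3/7-\eps}$ the condition is $B(y,\alpha)\ge x^{1/7}$, whereas the usual size of $B(y,\alpha)$ is about $x^{3/14}$. Every irrational number meets the condition at infinitely many scales, so the first part of the next result needs no hypothesis.

\begin{corollary}\label{main-cor}
Let $\eps>0$.
\begin{enumerate}
\item[(i)] For every real $\alpha$,
$$\limsup_{x\to\infty}\,x^{-3/14+\eps}\,|\psi(x;\alpha)|=\infty.$$
\item[(ii)] Let $\alpha$ be irrational, with irrationality exponent $\mu_0$. If $\mu_0\le3$, for instance if $\alpha$ is algebraic, then for all large $x$,
$$\sup_{n\le x}|\psi(n;\alpha)|\ge x^{3/14-\eps}.$$
If $3<\mu_0<\infty$, this holds with $3/14$ replaced by $\mu_0/(6\mu_0-2)$, which exceeds $1/6$.
\end{enumerate}
Both statements remain true with $\pi$ in place of $\psi$.
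\end{corollary}

\begin{remark}
We expect that $V(x,y;\alpha)\gg y\log x$ for all $\alpha$ and all $y\le x^{1-\eps}$. We do not prove this, and we do not improve the exponent $1/6$ in the form where $\alpha$ may depend arbitrarily on $x$. Removing (\ref{dioph}) would require treating $\alpha=1/4$, where $V$ is essentially the variance in short intervals of $\Lambda\chi$, with $\chi$ the non-principal character modulo $4$. For variances of that kind, the lower bounds of the right order that we know of stop at $x^{1/3}$ even under GRH; compare Goldston and Y\i ld\i r\i m \cite{gy}.
\end{remark}

\subsection{The case of a typical frequency}

For most $\alpha$ we obtain the whole expected range.

\begin{theorem}\label{typical}
For each $\eps>0$ there is $c>0$ such that, uniformly for $y\le x^{1-\eps}$, the set of $\alpha\in[0,1]$ with $V(x,y;\alpha)<cy\log x$ has measure at most $(\log x)^{-1+o(1)}$ as $x\to\infty$.
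\end{theorem}

\begin{corollary}\label{typical-cor}
For almost all $\alpha$, both $\sup_{n\le x}|\psi(n;\alpha)|$ and $\sup_{n\le x}|\pi(n;\alpha)|$ are at least $x^{1/2-o(1)}$ as $x\to\infty$.
\end{corollary}

The exponent $1/2$ is best possible, by an observation of Gabdullin on the Carleson--Hunt inequality recorded in \cite[\S1.3]{bazin}.

\subsection{Notation}

Throughout, $x\to\infty$ and $X\lx Y$ means $|X|\le x^{o(1)}Y$. Constants may depend on the small fixed parameters $\eps$ and $\eta$, but not on $\alpha$, except in Section \ref{sec-cor}. We use the divisor bound without comment. A star on a sum restricts it to primitive characters or to invertible residue classes.

A \emph{polynomial of length $N$}, where $1\le N\le x^{O(1)}$, is a sequence $A=(a_n)_{1\le n\le N}$ with $a_n\lx1$. We write
$$A(\chi):=\sum_n a_n\chi(n),\qquad \widehat A(\beta):=\sum_n a_n\e(\beta n).$$
Products of polynomials are Dirichlet convolutions. We also put $E_y(\beta):=\sum_{1\le h\le y}\e(\beta h)$.

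We fix a smooth function $\Phi\ge0$ supported on $[1/2,3/4]$ with integral $1$, and set
$$S(\beta):=\sum_n\Lambda(n)\Phi(n/x)\e(\beta n),\qquad \Psi(\chi):=\sum_n\Lambda(n)\Phi(n/x)\chi(n),\qquad T(q):=q^{1/2}\sums_{\chi\bmod q}|\Psi(\chi)|.$$

\subsection{Outline of the proofs}

We use the large sieve \cite[Chapter 27]{davenport} in the forms
\begin{equation}\label{ls}
\sum_{\beta}|\widehat A(\beta)|^2\ll(N+\Delta^{-1})\sum_n|a_n|^2,\qquad \sum_{q\le Q}\ \sums_{\chi\bmod q}|A(\chi)|^2\ll(N+Q^2)\sum_n|a_n|^2,
\end{equation}
where the points $\beta$ are $\Delta$-spaced modulo $1$. These hold for any coefficients on any interval of length $N$. Both of our theorems start from the following inequality.

\begin{theorem}[{Bazin \cite[Theorem 8]{bazin}}]\label{start}
If $f$ is supported on $[1,x]$ and $y\le x$, then
$$\sum_{n\in\Z}\Big|\sum_{n<m\le n+y}f(m)\e(\alpha m)\Big|^2\gg\frac1x\sum_{r\le x^{1/2}}\ \sums_{b\bmod r}|\widehat f(b/r)|^2\,|E_y(\alpha-b/r)|^2.$$
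\end{theorem}

This is the large sieve applied to the inner sum, whose Fourier transform in $n$ at $\beta-\alpha$ is $\widehat f(\beta)E_y(\alpha-\beta)$.

About $D=R^2/y$ fractions $b/r$ with $r\asymp R$ should lie within $1/y$ of $\alpha$. For Theorem \ref{main} we want $S(b/r)$ to be close to $x\mu(r)/\phi(r)$ for most of them, and this holds when $T(q)$ is small for the divisors $q>1$ of $r$. If $R$ is much smaller than $y$, the denominators form a thin set, which could lie entirely within the exceptional set of a Bombieri--Vinogradov theorem. We therefore need a large sieve that reflects the true number $RD$ of characters involved.

As in the work of Wolke and of Baier on sparse sets of moduli (see \cite{baier}), this leads us to count the points $c/r$ in short intervals. Here they do form large clusters: all the $b/r$ are near $\alpha$, for instance. The main observation is that $c/r$ can only lie in a large cluster if $ck\equiv bj\pmod r$ with $j$ and $k$ small (Lemma \ref{cluster}). We then show that such residues $c$ carry little mass, either for a combination of few characters (Lemma \ref{mass-char}) or for the Fourier transform of a convolution (Lemma \ref{mass-conv}). The first of these bounds rests on the next result, which is also recalled in \cite[\S2]{cgl}.

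\begin{theorem}[Heath-Brown \cite{hb-large}]\label{hb}
If $\cW$ is a set of $W$ primitive characters modulo $q$ and $L\ge1$, then for every $\eps>0$,
$$\sum_{\chi,\chi'\in\cW}\Big|\sum_{n\le L}\chi\overline{\chi'}(n)\Big|^2\ll_\eps(qL)^\eps L\big(W^2+WL+W^{5/4}q^{1/2}\big).$$
\end{theorem}

The resulting large values estimates (Proposition \ref{large}) allow $R$ almost as large as $x^{2/7}$ with $D=x^{1/7}$, which gives the exponent $3/7$.

For Theorem \ref{typical} we correlate $\psi(x;b/r)$ with its expected value, in the spirit of \cite{gy,hs}, and compute the variance of this correlation in $\alpha$. Every dyadic range of $r$ adds the same amount to the mean. The next inequality shows that all these ranges together contain only $O(x^2)$ of mean square from non-principal characters.

\begin{theorem}[{Bombieri--Davenport, see \cite[Th\'eor\`eme 8]{bombieri}}]\label{bd}
If $(a_n)$ is supported on integers $n\le N$ with no prime factor $\le Q$, then
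$$\sum_{q\le Q}\log\frac Qq\ \sums_{\chi\bmod q}\Big|\sum_n a_n\chi(n)\Big|^2\ll(N+Q^2)\sum_n|a_n|^2.$$
\end{theorem}

\section{Denominators of fractions in a short arc}

\subsection{Counting the fractions}

We recall three facts about a lattice $\Gamma\subset\R^2$ of covolume $\Delta$ and a box $\B=[-X,X]\times[-Y,Y]$. Let $\lambda$ be least such that $\lambda\B$ contains a non-zero point of $\Gamma$.
\begin{enumerate}
\item[(L1)] $\Gamma$ has a basis contained in $O(\Delta/(\lambda XY))\,\B$.
\item[(L2)] $\B$ contains $\ll\lambda^{-1}+XY/\Delta$ non-zero points of $\Gamma$.
\item[(L3)] $\B$ contains $\ll1+XY/\Delta$ primitive points of $\Gamma$.
\end{enumerate}
All three follow on taking a reduced basis, since the two successive minima have product $\asymp\Delta/(XY)$.

For $R\le x$ we put $D:=R^2/y$ and
$$\A(R):=\left\{\frac br:\ (b,r)=1,\ \mu^2(r)=1,\ \frac R2<r\le R,\ |r\alpha-b|\le\frac R{8y}\right\}.$$
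These fractions lie within $1/(4y)$ of $\alpha$. Two distinct fractions whose denominators are at most $R$ and divisible by $m$ differ by at least $m/R^2$, so
\begin{equation}\label{divisible}
\#\left\{\frac br:\ (b,r)=1,\ r\le R,\ m\mid r,\ \Big|\alpha-\frac br\Big|\le\frac1{4y}\right\}\le1+\frac Dm.
\end{equation}
The next lemma is an easy variant of Heath-Brown's count of squarefree denominators \cite{hb-sqf}.

\begin{lemma}\label{count}
Fix $\eta>0$. If $R\ge x^\eta y/B(y,\alpha)$ and $D\ge x^\eta R^{1/2}$, then $|\A(R)|\gg D$ for large $x$.
\end{lemma}

\begin{proof}
Take $\Gamma=\{(r,r\alpha-b):r,b\in\Z\}$, $X=R$ and $Y=R/y$. Then $\Delta=1$, $XY=D$ and $\lambda^{-1}\le R/B(y,\alpha)\le Dx^{-\eta}$. By (L1), $\Gamma$ has a basis in $O(x^{-\eta})\B$. Hence there are $(1/8+o(1))D$ pairs $(b,r)$ with $R/2<r\le R$ and $|r\alpha-b|\le R/(8y)$, and they are equidistributed to any fixed modulus. For fixed $z$, the number of them such that no prime $p\le z$ satisfies $p\mid(b,r)$ or $p^2\mid r$ is therefore
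$$\Big(\frac18+o(1)\Big)D\prod_{p\le z}\Big(1-\frac2{p^2}+\frac1{p^3}\Big),$$
and the product is bounded below independently of $z$.

By (L2) for $p\Gamma$, there are $\ll Dx^{-\eta}/p+D/p^2$ pairs with $p\mid(b,r)$, and this requires $p\le R$. By (\ref{divisible}), there are at most $1+D/p^2$ coprime pairs with $p^2\mid r$, and this requires $p\le R^{1/2}$. So the primes $p>z$ remove $O(D/z+Dx^{-\eta}\log x+R^{1/2})$ pairs, and it suffices to take $z$ large.
\end{proof}

\subsection{Large values of character sums}\label{sec-large}

In this subsection $D,Q,R$ are any parameters with
$$2\le D\le Q\le R\le D^2\le x,$$
and $F:=RD$. Let $I$ be an interval of length $D/R^2$. Let $\cQ$ be a set of squarefree integers $q\in(Q,2Q]$, each of which comes with a reduced fraction $b_q/r_q\in I$ such that $R/2<r_q\le R$ and $q\mid r_q$. There are at most $D+1$ such fractions, so $|\cQ|\lx D$.

For $q\in\cQ$ we define the set of \emph{special residues}
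$$\cC_q(H,K):=\big\{c\in(\Z/q\Z)^\times:\ ck\equiv b_qj\ (\mathrm{mod}\ q)\text{ for some }1\le|j|\le H,\ 1\le k\le K\big\}.$$

\begin{lemma}\label{cluster}
Let $N\ge1$, $M\ge1+F/N$ and $q\in\cQ$. Let $c$ be invertible modulo $q$ and not in $\cC_q\big(\frac{2QR}{NM},\frac DM\big)$. Then there are $\lx M$ pairs $(q',c'\bmod q')$ with $q'\in\cQ$ and $\|c/q-c'/q'\|\le1/N$.
\end{lemma}

\begin{proof}
Write $b/r$ and $b'/r'$ for the fractions attached to $q$ and $q'$. Choose the representative $c'$ so that $|c/q-c'/q'|\le1/N$, and consider the integers
$$h:=qr'\Big(\frac cq-\frac{c'}{q'}\Big),\qquad d:=br'-b'r.$$
They satisfy $|h|\le qR/N$ and $|d|\le D$. Modulo $q$ we have $h\equiv cr'$ and $d\equiv br'$. Thus $(h,d)$ belongs to the lattice
\begin{equation}\label{gamma}
\Gamma_c:=\{(j,k)\in\Z^2:\ ck\equiv bj\ (\mathrm{mod}\ q)\},
\end{equation}
which has covolume $q$. The value of $d$ determines $r'$ modulo $r$, hence $r'$ itself since $r,r'\in(R/2,R]$. Then $q'$ is a divisor of $r'$, and $h$ determines $c'$. So each $(h,d)$ arises $\lx1$ times.

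By (L2), the box $|h|\le qR/N$, $|d|\le D$ contains $\ll1+\lambda^{-1}+F/N$ points of $\Gamma_c$. Suppose that $\lambda\le1/M$. Then $\Gamma_c$ has a non-zero point with $|j|\le qR/(NM)<q$ and $0\le k\le D/M<q$. Neither coordinate vanishes, because $b$ and $c$ are invertible. This contradicts the assumption on $c$, so $\lambda^{-1}<M$.
\end{proof}

In the next two lemmas $q\in\cQ$, $b=b_q$, $1\le H,K\le x$ and $\cC=\cC_q(H,K)$.

\begin{lemma}\label{mass-char}
Let $\cW$ be a set of $W$ primitive characters modulo $q$, and let $G=\sum_{\chi\in\cW}\gamma_\chi\chi$ with $|\gamma_\chi|\le1$. Then
$$\sum_{c\in\cC}|G(c)|^2\lx(HK)^{1/2}\,W\big(W+H+K+W^{1/4}q^{1/2}\big).$$
\end{lemma}

\begin{proof}
It suffices to treat the $c$ arising from a pair $(j,k)$ with a given value of $g=(k,q)$. Put $q_1=q/g$, which is coprime to $k$ since $q$ is squarefree. Then $j=gj'$ and $k=gk'$, with $(j'k',q_1)=1$ and $c\equiv bj'\overline{k'}\pmod{q_1}$.

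Factor each $\chi\in\cW$ as $\chi_1\xi$, with $\chi_1$ primitive modulo $q_1$ and $\xi$ a character modulo $g$. Let $\cW_\xi$ be the set of $\chi_1$ that occur with a given $\xi$, and let $W_\xi$ be its size. We sum over all $j',k'$ and over all invertible values of $c$ modulo $g$. By orthogonality modulo $g$, the contribution is at most
\begin{align*}
&\phi(g)\sum_\xi\sum_{j',k'}\Big|\sum_{\chi_1\in\cW_\xi}\gamma_{\chi_1\xi}\,\chi_1(bj')\overline{\chi_1}(k')\Big|^2\\
&\qquad\le2g\sum_\xi\sum_{\chi_1,\chi_1'\in\cW_\xi}\Big|\sum_{1\le j'\le H/g}\chi_1\overline{\chi_1'}(j')\Big|\,\Big|\sum_{1\le k'\le K/g}\chi_1\overline{\chi_1'}(k')\Big|.
\end{align*}
By the Cauchy--Schwarz inequality and Theorem \ref{hb}, this is
$$\lx(HK)^{1/2}\sum_\xi\big(W_\xi^2+W_\xi(H+K)+W_\xi^{5/4}q^{1/2}\big).$$
The lemma follows because $\sum_\xi W_\xi=W$.
\end{proof}

\begin{lemma}\label{mass-conv}
Let $A=A_1A_2$, where $A_1,A_2$ are polynomials of lengths $N_1,N_2$. Then
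$$\sum_{c\in\cC}|\widehat A(c/q)|^2\lx N_1N_2(N_2+q)\Big(1+\frac{N_1HK}q\Big).$$
\end{lemma}

\begin{proof}
For each $c\in\cC$ choose a corresponding pair $(j_c,k_c)$ with $k_c$ minimal, and put $z_c=(ck_c-bj_c)/q$. By minimality, $\gcd(j_c,k_c,z_c)=1$. We have $\widehat A(c/q)\lx\sum_{m\le N_1}|\widehat{A_2}(mc/q)|$. Sort the $m$ according to $t=(m,k_c)$. There are $\lx1$ values of $t$, and each accounts for at most $N_1/t$ values of $m$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{conv-step}
\sum_{c\in\cC}|\widehat A(c/q)|^2\lx\sum_{t\le N_1}\frac{N_1}t\sum_{u\bmod q}n(t,u)\,|\widehat{A_2}(u/q)|^2,
\end{equation}
where $n(t,u)$ counts the pairs $(c,m)$ with $(m,k_c)=t$ and $mc\equiv u\pmod q$.

For such a pair, $(mj_c,k_c)$ lies in the lattice $\Gamma_u=\Gamma_{mc}$ defined by (\ref{gamma}). As $\gcd(mj_c,k_c,mz_c)=(m,k_c)=t$, the point $(mj_c/t,k_c/t)$ is primitive in that lattice. By (L3) there are $\ll1+N_1HK/q$ possibilities for this point. Each determines $k_c$ and leaves $\lx1$ choices for $m$ and $j_c$. The congruences $mc\equiv u$ and $k_cc\equiv bj_c$ then fix $tc$ modulo $q$, which leaves at most $(t,q)$ choices for $c$. Hence
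$$n(t,u)\lx(t,q)(1+N_1HK/q).$$
We insert this in (\ref{conv-step}) and use $\sum_{t\le N_1}(t,q)/t\lx1$ and $\sum_{u\bmod q}|\widehat{A_2}(u/q)|^2\lx(N_2+q)N_2$.
\end{proof}

\begin{prop}\label{large}
Let $A$ be a polynomial of length $N$. Suppose that for each $q\in\cQ$ there is a set $\cW_q$ of $W$ primitive characters modulo $q$ on which $|A(\chi)|\ge UN^{1/2}$. Then
\begin{equation}\label{lv1}
|\cQ|\,WU^2\lx N+F+(NF)^{1/2}\Big(W^{1/4}+\frac{W+D}{Q^{1/2}}\Big).
\end{equation}
If $A$ is a product of two polynomials of lengths $N_1,N_2$ with $N=N_1N_2$, and $F_2:=D(N_2+Q)$, then also
\begin{equation}\label{lv2}
|\cQ|\,WU^2\lx N+F+F_2+(NN_1FF_2)^{1/3}.
\end{equation}
\end{prop}

\begin{proof}
For primitive $\chi$ modulo $q$, Gauss sums give $|A(\chi)|=q^{-1/2}|\sum_c\overline\chi(c)\widehat A(c/q)|$. So there are functions $G_q=\sum_{\chi\in\cW_q}\gamma_\chi\overline\chi$ with $|\gamma_\chi|=1$ such that
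$$|\cQ|\,WUN^{1/2}\le Q^{-1/2}\sum_{q\in\cQ}\ \sums_{c\bmod q}|G_q(c)|\,|\widehat A(c/q)|.$$
Let $M_0=1+F/N$. For $M\ge M_0$ put $H=2QR/(NM)$ and $K=D/M$, and let $\cC(M)$ be the set of pairs $(q,c)$ with $c\in\cC_q(H,K)$. These sets decrease with $M$ and are empty unless $H,K\ge1$. Note that
\begin{equation}\label{HK}
HK=\frac{2QF}{NM^2},\qquad H\le\frac{2Q}D\le2D,\qquad K\le D.
\end{equation}
We divide the pairs $(q,c)$ into $O(\log x)$ classes: the complement of $\cC(M_0)$, for which we set $M=M_0$, and the sets $\cC(M)\setminus\cC(2M)$ with $M=2^iM_0$, $i\ge0$. For one of these classes, the Cauchy--Schwarz inequality gives
$$|\cQ|\,WU^2\lx\Sigma_1\Sigma_2,\qquad\Sigma_1:=\frac1{|\cQ|\,WQ}\sum_{(q,c)}|G_q(c)|^2,\qquad\Sigma_2:=\frac1N\sum_{(q,c)}|\widehat A(c/q)|^2,$$
with both sums over the class.

Orthogonality gives $\Sigma_1\ll1$. By Lemma \ref{cluster}, each point $c/q$ of the class is within $1/N$ of $\lx M$ others. A greedy colouring therefore splits the class into $\lx M$ sets of $1/N$-spaced points, and (\ref{ls}) gives $\Sigma_2\lx NM$. For the complement of $\cC(M_0)$ we obtain $\Sigma_1\Sigma_2\lx N+F$, which is enough for both claims.

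For the other classes, Lemma \ref{mass-char} and (\ref{HK}) give
$$\Sigma_1\lx\frac1M\Big(\frac F{NQ}\Big)^{1/2}\big(W+D+W^{1/4}Q^{1/2}\big),$$
and (\ref{lv1}) follows on multiplying by $NM$. Finally, Lemma \ref{mass-conv}, (\ref{HK}) and $|\cQ|\lx D$ give
$$\Sigma_2\lx F_2+\min\Big\{NM,\ \frac{N_1FF_2}{NM^2}\Big\}\le F_2+(NN_1FF_2)^{1/3},$$
since $\min\{a,b\}\le a^{2/3}b^{1/3}$. Together with $\Sigma_1\ll1$ this proves (\ref{lv2}).
\end{proof}

\subsection{Bad conductors}

We call $q$ \emph{$\delta$-bad} if $q$ is squarefree, $q>x^{1/7}$ and $T(q)>x^{1-\delta}$. Theorem \ref{main} will follow from the next proposition, whose second part is the main one.

\begin{prop}\label{bad}
For each $\eta>0$ there is $\delta>0$ such that the following hold for all large $x$.
\begin{enumerate}
\item[(a)] If $x^{2/7}\le R\le x^{1/3}$, at most $R^{5/2}x^{-1/2+\eta}$ integers $q\le R$ are $\delta$-bad.
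\item[(b)] Let $R\le x^{2/7-\eta}$ and let $I$ be any interval of length $x^{1/7}/R^2$. Then at most $x^{1/7-\delta}$ integers are $\delta$-bad and divide the denominator of some reduced fraction $b/r\in I$ with $R/2<r\le R$.
\end{enumerate}
\end{prop}

We first factor $\Psi(\chi)$ into short polynomials. This uses two standard devices, Heath-Brown's identity and reflection by Poisson summation. We give the details because the polynomials must not depend on the modulus.

\begin{lemma}\label{factor}
Let $x^{1/7}\le Q\le x^{1/3}$. There is a collection of $\lx1$ tuples $(A_1,\dots,A_J)$ of polynomials, with $J\le28$ and with lengths satisfying $L_i\lx Q^{1/2}$ and $L_1\cdots L_J\lx x$, such that every primitive $\chi$ of conductor $q\in(Q,2Q]$ satisfies
$$\Psi(\chi)\lx1+x^{1/2}\max_{(A_1,\dots,A_J)}\prod_{i\le J}\frac{|A_i(\chi)|}{L_i^{1/2}}.$$
\end{lemma}

\begin{proof}
We prove this with losses $x^{O(\gamma)}$ for any small fixed $\gamma>0$. The lemma follows on letting $\gamma$ tend to $0$ slowly. Below, negligible means $O(x^{-100})$.

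Heath-Brown's identity \cite{hb-id} states that for $n\le x$,
$$\Lambda(n)=\sum_{j=1}^{14}(-1)^{j-1}\binom{14}j\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=n\\ m_1,\dots,m_j\le x^{1/14}}}\mu(m_1)\cdots\mu(m_j)\log n_1.$$
After a smooth dyadic partition of each variable, $\Psi(\chi)$ is a sum of $(\log x)^{O(1)}$ terms
$$\sum_{n_1,\dots,n_J}f_1(n_1)\cdots f_J(n_J)\,\chi(n_1\cdots n_J)\,\Phi(n_1\cdots n_J/x).$$
Here $f_i\ll\log x$ is supported on $[M_i/4,M_i]$, and $\prod M_i\asymp x$. If $M_i>4Q^{1/2}$, then $n_i$ is not a M\"obius variable, so $f_i(n)=g_i(n/M_i)$ with $g_i$ smooth and $g_i^{(k)}\ll_k\log x$.

The quantity $u=\log(n_1\cdots n_J/x)$ stays in a fixed interval $[-C,C]$, with $C\ge1$. We expand $\Phi(\e^u)$ in a Fourier series on that interval, in which the frequencies above $x^\gamma$ are negligible. This leaves $x^{O(\gamma)}$ products of sums $\sum_nf_i(n)n^{\ii t}\chi(n)$ with $|t|\le x^\gamma$. When $M_i\le4Q^{1/2}$ we take this sum as $A_i(\chi)$, with $L_i=M_i$.

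Otherwise write $M=M_i$ and $g(v)=g_i(v)v^{\ii t}$, and let $\tilde g$ be the Fourier transform of $g$ on $\R$. Poisson summation for a primitive character gives
$$M^{-1/2}\Big|\sum_ng(n/M)\chi(n)\Big|=\Big(\frac Mq\Big)^{1/2}\Big|\sum_{h\ne0}\tilde g(hM/q)\overline\chi(h)\Big|.$$
The terms with $|h|>x^{2\gamma}Q/M$ are negligible. We split the others by sign and into ranges $L/2<|h|\le L$, where
$$L\ll x^{2\gamma}Q/M\le x^{2\gamma}\min\{Q^{1/2},M\},\qquad(M/q)^{1/2}\ll x^\gamma L^{-1/2}.$$
In such a range $\tilde g(hM/q)=\tilde g(\pm\e^uLM/Q)$, where now $u=\log(|h|Q/(Lq))\in[-2,0]$. As a function of $u\in[-3,1]$, this has $k$-th derivative $\ll_kx^{2k\gamma}\log x$. We multiply it by a fixed smooth cutoff equal to $1$ on $[-2,0]$ and expand in a Fourier series on $[-3,1]$. The frequencies above $x^{3\gamma}$ are negligible, and in each remaining term $q$ appears only through a factor of modulus $1$. After complex conjugation we are left with $x^{O(\gamma)}$ sums $\sum_{L/2<h\le L}h^{\ii t'}\chi(h)$ whose coefficients do not depend on $q$. These are the choices for $A_i(\chi)$, with $L_i=L$.
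\end{proof}

The next lemma contains the numerical part of the argument. Its variables will be logarithms to the base $x^{1/7}$.

\begin{lemma}\label{numerical}
Let $1\le\theta<2$ and $0\le w\le\theta$, and put $E:=\max\{w/4,\ w-\theta/2,\ 1-\theta/2\}$. Let $(\ell_i,v_i)$ be finitely many pairs with $0\le\ell_i\le1$, $v_i\le\ell_i$ and $\sum\ell_i\le7$. Assume that
\begin{equation}\label{hypA}
w+v\le\max\Big\{2,\ \nu-1,\ \frac{\nu+1}2+E\Big\}
\end{equation}
whenever $(\nu,v)$ is a combination of the pairs with non-negative integer coefficients, and that
\begin{equation}\label{hypB}
w+v<\max\Big\{2,\ \frac{\nu+4}3\Big\}
\end{equation}
whenever $(\nu,v)=k(\ell_i,v_i)$ for an integer $k\ge1$ with $(k-1)\ell_i<2$. Then $2w+\sum v_i<7-\theta$.
\end{lemma}

\begin{proof}
We may delete the pairs with $\ell_i=0$. We may also add pairs $(\ell,0)$, which preserves both hypotheses, so as to have $\sum\ell_i=7$. The \emph{length} of a set of indices is the sum of its $\ell_i$. Suppose that
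$$\Sigma:=\sum v_i\ge7-\theta-2w,$$
so in particular $\Sigma>5-2w$. Order the pairs so that $v_1/\ell_1\ge\Sigma/7$.

\emph{Case 1: $w>2\theta/3$.} Let $\kappa=(7-\theta-2w)/7>0$. Then
$$w+2\kappa=2+\frac{3w-2\theta}7>2,\qquad w+3\kappa=3+\frac{w-3\theta}7>3-\frac\theta3>\frac73.$$
By linearity, $w+\kappa\nu>(\nu+4)/3$ for $2\le\nu\le3$. Let $k\ge1$ be least with $w+\kappa k\ell_1\ge2$, and put $\nu=k\ell_1$. Then $(k-1)\ell_1<2$, so $\nu<3$ and
$$w+kv_1\ge w+\kappa\nu\ge\max\{2,(\nu+4)/3\}.$$
This contradicts (\ref{hypB}).

In the remaining cases $w\le2\theta/3<4/3$, and so $E=\max\{w/4,\ 1-\theta/2\}$.

\emph{Case 2: $E=1-\theta/2$.} As $\ell_i\le1$, we can split the indices into two sets of lengths $3+a$ and $4-a$, with $0\le a\le1$. Adding (\ref{hypA}) for the two sets and using $E\le1/2$, we get
$$2w+\Sigma\le5+\max\Big\{0,E-\frac a2\Big\}+\max\Big\{0,E-\frac{1-a}2\Big\}\le5+E<7-\theta,$$
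a contradiction.

\emph{Case 3: $E=w/4$ and $w\ge1/2$.} Since $v_1/\ell_1>(5-2w)/7$, we contradict (\ref{hypA}) if some positive multiple $\nu$ of $\ell_1$ satisfies
$$w+\frac{5-2w}7\,\nu\ge\max\Big\{2,\ \nu-1,\ \frac{\nu+1}2+\frac w4\Big\}.$$
This amounts to the three conditions
$$(5-2w)\nu\ge7(2-w),\qquad\nu\le7/2,\qquad(8w-6)\nu\le21w-14.$$
For $w=\frac12,\ 1,\ \frac{11}{10},\ \frac43$ they define the intervals $[\frac{21}8,\frac72]$, $[\frac73,\frac72]$, $[\frac94,\frac{13}4]$, $[2,3]$ respectively. The conditions are affine in $w$. So for any $w\in[\frac12,\frac43]$ they hold on the intersection of two consecutive intervals, that is, on one of $[\frac{21}8,\frac72]$, $[\frac73,\frac{13}4]$, $[\frac94,3]$. Each of these contains $[3t/4,t]$ for some $t\ge3$. That interval contains a multiple of $\ell_1$: this is clear if $\ell_1\le t/4$, and otherwise it contains $3\ell_1$.

\emph{Case 4: $E=w/4$ and $w<1/2$.} Now (\ref{hypA}) implies
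\begin{equation}\label{case4}
w+v\le\frac\nu2+\frac58\quad\text{if }\frac{11}4\le\nu\le\frac{13}4,\qquad w+v\le\nu-1\quad\text{if }\nu\ge\frac{13}4.
\end{equation}
If a set of indices had length in $[\frac{13}4,\frac{15}4]$, the second bound for this set and its complement would give $2w+\Sigma\le5$. So every set is either \emph{short}, of length $<\frac{13}4$, or \emph{long}, of length $>\frac{15}4$. Taking complements exchanges the two types.

Call an index large if $\ell_i>1/2$. Adding or removing an index that is not large, or replacing one large index by another, changes the length by at most $1/2$ and so preserves the type. Hence there is $k$ such that a set is short exactly when it has at most $k$ large indices. By taking complements, there are $2k+1$ large indices in all. Any $k+1$ of them have total length $>15/4$, so $k\ge3$ and any $k$ of them have total length $>11/4$.

Put $p=k/(2k+1)\ge3/7$. Form a random set by choosing $k$ large indices uniformly, and adding all the indices that are not large with probability $p$. Its length always lies in $(\frac{11}4,\frac{13}4)$, and it contains each index with probability $p$. Averaging the first bound in (\ref{case4}) gives $w+p\Sigma\le7p/2+5/8$. Therefore
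$$\Sigma\le\frac72+\frac73\Big(\frac58-w\Big)=\frac{119}{24}-\frac{7w}3<5-2w,$$
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bad}]
Both statements become weaker as $\delta$ decreases. If the proposition is false, one of them therefore fails along a sequence on which $x\to\infty$ and $\delta\to0$. We work along this sequence, so that the integers $q$ being counted satisfy $T(q)\gx x$.

We apply Lemma \ref{factor} to their characters. The term $1$ there contributes negligibly to $T(q)$, as do the products in which some $|A_i(\chi)|$ is below $x^{-10}$. We use the pigeonhole principle on the tuple, and on the dyadic sizes of $q$, of each $|A_i(\chi)|$ and of the number of characters involved. This produces a set $\cQ\subset(Q,2Q]$, with $x^{1/7}\le Q\le R$, which contains a proportion $\gx1$ of the integers being counted. It also produces one tuple $(A_i)$, numbers $x^{-11}\le U_i\le x$ and an integer $1\le W\le2Q$ with the following property. For each $q\in\cQ$ there are $W$ primitive characters modulo $q$ satisfying $|A_i(\chi)|\ge U_iL_i^{1/2}$ for all $i$, and
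\begin{equation}\label{violation}
W\,U_1\cdots U_J\gx(x/Q)^{1/2}.
\end{equation}

(a) Here $L_i\lx R^{1/2}$ and $\prod L_i\lx R^{7/2}$. Multiply the $A_i$ together until the length exceeds $R^{3/2}$ or none is left. This writes $\prod A_i$ as a product of two polynomials of length $\lx R^2$. The Cauchy--Schwarz inequality and (\ref{ls}) give $|\cQ|\,W\prod U_i\lx R^2$. By (\ref{violation}) we get $|\cQ|\lx R^{5/2}x^{-1/2}$, which contradicts the failure of (a).

(b) We are in the setting of Section \ref{sec-large} with $D=x^{1/7}$, and the failure of (b) gives $|\cQ|\gx D$. On a subsequence, $J$ is constant and there are constants $\rho,\theta,w,\ell_i,v_i$ such that
$$R=D^{\rho+o(1)},\quad Q=D^{\theta+o(1)},\quad W=D^{w+o(1)},\quad L_i=D^{\ell_i+o(1)},\quad U_i^2=D^{v_i+o(1)}.$$
They satisfy $1\le\theta\le\rho<2$, $0\le w\le\theta$, $0\le\ell_i\le1$, $v_i\le\ell_i$ and $\sum\ell_i\le7$.

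Applying (\ref{lv1}) to a fixed product of powers of the $A_i$, we find
$$1+w+v\le\max\Big\{\nu,\ 1+\rho,\ \frac{\nu+1+\rho}2+E\Big\},$$
which implies (\ref{hypA}). Next let $(k-1)\ell_i<2$, and apply (\ref{lv2}) to $A_i\cdot A_i^{k-1}$ with $N_1=L_i$. The exponents of $N$, $F$ and $F_2$ to the base $D$ are all strictly less than $3$, and that of $N_1$ is at most $1$. So $1+w+v<\max\{3,(\nu+7)/3\}$, which is (\ref{hypB}). Lemma \ref{numerical} now gives $2w+\sum v_i<7-\theta$, contradicting (\ref{violation}).
\end{proof}

\section{Proofs of the main results}

We deduce Theorem \ref{main} from Lemma \ref{count} and Proposition \ref{bad}. We then prove Theorem \ref{typical}, and finish with the corollaries. We may assume throughout that $\eps$ is small.

\subsection{The case of a given frequency}

Let $r\le x^{1/3}$ and $(b,r)=1$. We expand $\e(bn/r)$ in characters modulo $r$, and replace each character by the primitive one that induces it. The Gauss sum of a character of conductor $q$ has modulus at most $q^{1/2}$, and that of the principal character is $\mu(r)$. The prime powers not coprime to $r$ cost $O(r^{3/2}\log^2x)$. With the prime number theorem we obtain
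\begin{equation}\label{expand}
|\phi(r)S(b/r)-\mu(r)x|\le\sum_{q\mid r,\ q>1}T(q)+o(x).
\end{equation}

For small conductors we use Vaughan's mean value theorem \cite[Chapter 28]{davenport}:
$$\sum_{q\le Q}\ \sums_{\chi\bmod q}\max_{u\le x}\Big|\sum_{n\le u}\Lambda(n)\chi(n)\Big|\ll\big(x+x^{5/6}Q+x^{1/2}Q^2\big)(\log xQ)^4.$$
We apply it in dyadic ranges above $(\log x)^{12}$, and the Siegel--Walfisz theorem below that point. After partial summation this gives, for fixed $\eta>0$,
\begin{equation}\label{small}
\sum_{1<q\le x^{1/3-\eta}}\frac{T(q)}q\ll\frac x{\log x}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\eta=\eps/100$ and $B=B(y,\alpha)$, and take $\delta$ from Proposition \ref{bad}. We first find $R_0$ such that each $R\in[R_0,x^\eta R_0]$ satisfies, with $D=R^2/y$,
\begin{equation}\label{conditions}
x^\eta y/B\le R\le x^{1/3-\eta},\qquad D\ge\max\{x^{1/7},\ x^\eta R^{1/2}\},
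\end{equation}
and such that only $o(D)$ integers are $\delta$-bad and divide a denominator in $\A(R)$.

Suppose that $y/B\le x^{2/7-3\eta}$, and take $R_0=x^{2/7-2\eta}$. Then $D\ge x^{1/7+\eps-4\eta}$, and (\ref{conditions}) holds. We can cover $\A(R)$ by $O(Dx^{-1/7})$ intervals of length $x^{1/7}/R^2$, so Proposition \ref{bad}(b) leaves $O(Dx^{-\delta})$ bad integers.

Suppose instead that $y/B>x^{2/7-3\eta}$. Then (\ref{dioph}) forces $y^3/B\le x^{1-\eps}$. Take $R_0=x^{3\eta}y/B$. We have $R\ge x^{2/7}$, while $R^3$ and $Ry^2$ are both at most $x^{12\eta}y^3/B\le x^{1-80\eta}$. It follows that
$$D\ge R^{5/2}x^{-1/2+40\eta}\ge x^{1/14}R^{1/2}.$$
So (\ref{conditions}) holds, and Proposition \ref{bad}(a) leaves at most $Dx^{-39\eta}$ bad integers.

Now fix such an $R$. Lemma \ref{count} gives $|\A(R)|\gg D$. By (\ref{divisible}) and (\ref{small}),
$$\sum_{b/r\in\A(R)}\ \sum_{\substack{q\mid r\\1<q\le D}}T(q)\le2D\sum_{1<q\le R}\frac{T(q)}q\ll\frac{Dx}{\log x},$$
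so the inner sum is at most $x/4$ for all but $o(D)$ fractions. By (\ref{divisible}) again, an integer $q>D$ divides the denominator of at most one fraction. After removing $o(D)$ further fractions, no divisor $q>D$ of $r$ is $\delta$-bad, and these divisors contribute $\lx x^{1-\delta}$ to (\ref{expand}). Thus $\gg D$ fractions in $\A(R)$ have $|S(b/r)|\ge x/(2R)$. Since $|E_y(\beta)|\gg y$ for $|\beta|\le1/(4y)$, we conclude that
\begin{equation}\label{one-scale}
\sum_{b/r\in\A(R)}|S(b/r)|^2\,|E_y(\alpha-b/r)|^2\gg\frac{Dx^2y^2}{R^2}=x^2y.
\end{equation}

We apply Theorem \ref{start} to $f(m)=\Lambda(m)\Phi(m/x)$. Replacing $\Phi(m/x)$ by $\Phi(n/x)$ changes the sum over $m\in(n,n+y]\cap[1,x]$ by $O(y^2\log x/x)=O(1)$. So the left-hand side in that theorem is $\ll x(V(x,y;\alpha)+1)$. Summing (\ref{one-scale}) over the $\gg\log x$ powers of two in $[R_0,x^\eta R_0]$ shows that the right-hand side is $\gg xy\log x$. The theorem follows.
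\end{proof}

\subsection{The case of a typical frequency}

\begin{proof}[Proof of Theorem \ref{typical}]
Put $R_1=x^{1/2-\eps/3}$, $R_2=x^{1/2-\eps/6}$ and $Z=x^{\eps/6}$, so that $y\le R_1^2/Z^2$. Let $P$ be the polynomial with coefficient $\log p$ at each prime $p\in(x^{1/2},x]$ and $0$ elsewhere. Then $\widehat P(\beta)=\psi(x;\beta)+O(x^{1/2})$, and Theorem \ref{bd} with $Q=x^{1/2}$ gives
\begin{equation}\label{bd-used}
\sum_{q\le R_2}\ \sums_{\chi\bmod q}|P(\chi)|^2\ll x^2.
\end{equation}
Let $\cK(\beta):=|E_y(\beta)|^2/y=\sum_{|h|<y}(1-|h|/y)\e(h\beta)$, and define
$$G(\alpha):=\sump_{b/r}\frac{\mu(r)}{\phi(r)}\widehat P(b/r)\,\cK(\alpha-b/r),\qquad M(\alpha):=\sump_{b/r}\frac{\cK(\alpha-b/r)}{\phi(r)^2}.$$
Both sums run over the reduced fractions modulo $1$ with $r\in(R_1,R_2]$ squarefree. By the Cauchy--Schwarz inequality and Theorem \ref{start},
$$|G(\alpha)|^2\ll M(\alpha)\Big(\frac{x^2}yV(x,y;\alpha)+xR_2^2M(\alpha)\Big).$$
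As $R_2^2=o(x)$, it is enough to prove that $M(\alpha)\ll\log x$ and $|G(\alpha)|\gg x\log x$ outside a set of measure $(\log x)^{-1+o(1)}$.

The Fourier coefficients of $M$ and $G$ at $|h|<y$ are $1-|h|/y$ times
$$m(h):=\sum_{R_1<r\le R_2}\frac{\mu^2(r)c_r(h)}{\phi(r)^2}\qquad\text{and}\qquad g(h):=\sum_{R_1<r\le R_2}\frac{\mu(r)}{\phi(r)}\sum_{x^{1/2}<p\le x}c_r(p-h)\log p,$$
where $c_r$ is the Ramanujan sum. We have $m(0)\asymp\log x$. For $0<|h|<y$, the bound $|c_r(h)|\le(r,h)$ gives $m(h)\lx1/R_1$, so
\begin{equation}\label{m-var}
\sum_{0<|h|<y}|m(h)|^2\lx Z^{-2}.
\end{equation}
Parseval's identity and Chebyshev's inequality now give the claim about $M$.

For a prime $\ell\nmid n$, checking the cases $\ell\mid h$ and $\ell\nmid h$ shows that
$$c_\ell(n-h)=-\frac{c_\ell(h)}{\ell-1}+\frac\ell{\ell-1}\ \sums_{\chi\bmod\ell}\chi(n)\overline\chi(h).$$
Multiplying over $\ell\mid r$ and writing $r=qt$, we get
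\begin{equation}\label{g-split}
g(h)=\widehat P(0)m(h)+\sum_{t\le R_2}\frac{\mu^2(t)c_t(h)}{\phi(t)^2}\,g_t(h),
\end{equation}
where
$$g_t(h):=\sum_{\substack{q>1,\ (q,t)=1\\R_1<qt\le R_2}}\frac{\mu(q)q}{\phi(q)^2}\ \sums_{\chi\bmod q}P(\chi)\overline\chi(h).$$
In particular $g(0)=\widehat P(0)m(0)\asymp x\log x$.

Cut the sum defining $g_t$ into $O(\log x)$ ranges $Q<q\le2Q$, where $Q\gg R_1/t$. For $h=dh'$, the dual of the second inequality in (\ref{ls}) bounds the sum over $|h'|<y/d$ of the squared modulus of one range by
$$\ll\Big(\frac yd+Q^2\Big)\frac{(\log\log x)^4}{Q^2}\sum_{Q<q\le\min\{2Q,R_2\}}\ \sums_{\chi\bmod q}|P(\chi)|^2.$$
By the Cauchy--Schwarz inequality over the ranges and (\ref{bd-used}), we have for every $d\ge1$
\begin{equation}\label{gt}
\sum_{\substack{0<|h|<y\\d\mid h}}|g_t(h)|^2\le x^2(\log x)^{1+o(1)}\Big(1+\frac{t^2}{dZ^2}\Big).
\end{equation}

Let $\sigma=1/\log\log x$ and $0<|h|<y$. By the Cauchy--Schwarz inequality, the part $t\le Z$ of the sum in (\ref{g-split}) has squared modulus at most
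$$\Big(\sum_t\frac{\mu^2(t)(t,h)^2t^{1+\sigma}}{\phi(t)^4}\Big)\sum_{t\le Z}\frac{|g_t(h)|^2}{t^{1+\sigma}}.$$
The first factor is $\ll\prod_{p\mid h}(1+O(p^{\sigma-1}))\le(\log\log x)^{O(1)}$, as one sees by separating the primes at $\log x$. By (\ref{gt}) with $d=1$, the sum of the whole expression over $h$ is at most $x^2(\log x)^{1+o(1)}$.

For the part $t>Z$ we use $\sum_{t\le x}(t,h)/t\lx1$. It shows that the squared modulus of this part is $\lx\sum_{Z<t\le R_2}(t,h)t^{-3}|g_t(h)|^2$. By (\ref{gt}), the sum of this over $h$ is
$$\lx x^2\sum_{Z<t\le R_2}\frac1{t^3}\sum_{d\mid t}d\Big(1+\frac{t^2}{dZ^2}\Big)\lx\frac{x^2}Z.$$

Together with (\ref{m-var}), these bounds give $\int_0^1|G(\alpha)-g(0)|^2\,\mathrm d\alpha\le x^2(\log x)^{1+o(1)}$. By Chebyshev's inequality, $|G(\alpha)|\ge g(0)/2$ outside a set of measure $(\log x)^{-1+o(1)}$.
\end{proof}

\subsection{Proofs of the corollaries}\label{sec-cor}

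We pass from $V$ to partial sums much as in \cite{bazin}.

\begin{lemma}\label{transfer}
If $x^\eps\le y\le x^{1-\eps}$ and $V(x,y;\alpha)\gg y\log x$, then for large $x$,
$$\sup_{n\le x}|\psi(n;\alpha)|\gg(y\log x)^{1/2},\qquad\sup_{n\le x}|\pi(n;\alpha)|\gg(y/\log x)^{1/2}.$$
\end{lemma}

\begin{proof}
Each inner sum in $V$ is a difference of two values of $\psi(\cdot\,;\alpha)$, which gives the first bound. The interval $(n,n+y]$ contains $\lx1+y/(n+y)^{1/2}$ proper prime powers. Their contribution therefore has mean square $\lx1+y^2/x$, which is $o(y)$. So some sum of $\e(\alpha p)\log p$ over a subinterval of $[1,x]$ has modulus $\gg(y\log x)^{1/2}$. By partial summation, such a sum is $\ll\log x\cdot\sup_{n\le x}|\pi(n;\alpha)|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
(i) Let $\alpha$ be irrational and let $s$ be the denominator of one of its convergents, with $s$ large. Then $\|s'\alpha\|>1/(2s)$ for $1\le s'<s$. So $y=s^2$ satisfies $B(y,\alpha)\ge y^{1/2}/2$, and (\ref{dioph}) holds if we define $x$ by $y=x^{3/7-\eps}$. By Theorem \ref{main} and Lemma \ref{transfer}, both suprema are at least $x^{3/14-\eps/2-o(1)}$ for these arbitrarily large $x$. This implies the claim.

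For rational $\alpha=a/q$ we use the classical argument with poles. Write $\e(\alpha n)=\sum_{\chi\bmod q}c_\chi\chi(n)$ for $(n,q)=1$, so that $\sum_\chi c_\chi=\e(\alpha)\ne0$. For $\rho$ in the open critical strip, let
$$m(\rho):=\sum_{\chi\bmod q}c_\chi\operatorname{ord}_{s=\rho}L(s,\chi).$$
By the Riemann--von Mangoldt formula, the sum of $m(\rho)$ over $0<\operatorname{Im}\rho\le H$ is asymptotic to $\e(\alpha)H\log H/(2\pi)$. Hence $m(\rho)\ne0$ for some non-real $\rho$. Since $m(1-\overline\rho)=m(\rho)$, we may assume that $\operatorname{Re}\rho\ge1/2$. Then $\sum_n\Lambda(n)\e(\alpha n)n^{-s}$ has a pole at $\rho$. So does $\sum_p\e(\alpha p)(\log p)p^{-s}$, because the functions $(L'/L)(2s,\chi^2)$ are regular there. Thus neither $\psi(x;\alpha)$ nor $\pi(x;\alpha)$ is $O(x^\sigma)$ for any $\sigma<1/2$.

(ii) We have $\|s\alpha\|\ge s^{1-\mu_0-o(1)}$ as $s\to\infty$, and hence $B(y,\alpha)\ge y^{1/\mu_0-o(1)}$. If $\mu_0\le3$, take $y=\lfloor x^{3/7-\eps}\rfloor$, so that $B(y,\alpha)\ge x^{\eps/2}y/x^{2/7}$ for large $x$. If $3<\mu_0<\infty$, take $y=\lfloor x^{\mu_0/(3\mu_0-1)-\eps}\rfloor$, so that $B(y,\alpha)\ge x^{\eps/2}y^3/x$ for large $x$. In both cases we apply Theorem \ref{main} with $\eps/2$, and then Lemma \ref{transfer}. Algebraic irrationals have $\mu_0=2$ by Roth's theorem.
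\end{proof}

\begin{proof}[Proof of Corollary \ref{typical-cor}]
Fix $\eps$, and apply Theorem \ref{typical} with $x_k=\exp(k^2)$ and $y_k=\lfloor x_k^{1-\eps}\rfloor$. The exceptional sets have measure at most $k^{-2+o(1)}$. By the Borel--Cantelli lemma, almost every $\alpha$ lies in only finitely many of them. For such $\alpha$, Lemma \ref{transfer} shows that both suprema up to $x_k$ are at least $x_k^{1/2-\eps}$ for large $k$. The suprema are non-decreasing and $x_{k+1}=x_k^{1+o(1)}$, so they are at least $x^{1/2-2\eps}$ for all large $x$. We conclude by letting $\eps$ tend to $0$ along a sequence.
\end{proof}

\end{document}
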